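\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\begin{document}
\title{Ricci-flat ALE K\"ahler metrics\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a crepant resolution of an isolated quotient singularity
$\C^m/G$. Joyce \cite[Th.~3.3]{Joyc1} showed that every
{\it Asymptotically Locally Euclidean} (ALE) K\"ahler metric on $X$ is
cohomologous to exactly one Ricci-flat ALE K\"ahler metric, whose
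potential at infinity is $r^2+Ar^{2-2m}+\cdots$ with $A<0$. He also
showed that this metric has holonomy $\SU(m)$ \cite[Th.~3.4]{Joyc1}.
We give short and complete proofs of both results, which appear below
as Theorems \ref{mainthm} and \ref{holthm}. The proofs rest on three
observations.
\begin{itemize}
\item[(i)] Because $X$ is crepant, the function $r^2$ is a lower
barrier for the Monge--Amp\`ere equation near the exceptional set.
Calabi's radial solutions are lower barriers near infinity. Comparing
the slopes of the two barriers at one point gives the $C^0$ estimate,
already with the sharp rate of decay.
\item[(ii)] Away from the exceptional set, an ALE K\"ahler form
$\omega$ equals $\ddc(r^2+w)$, where $w$ is the Newtonian potential of
the Euclidean trace $\tau$ of $\omega-\ddc(r^2)$. This one formula
supplies the initial metric, the expansion at infinity and the sign of
$A$. Indeed, $A$ is a negative multiple of $\int\tau$, and $\tau\ge0$
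in the Ricci-flat case by the arithmetic--geometric mean inequality.
\item[(iii)] Since $A\ne0$, the curvature at a single distant point
spans $\mathfrak{su}(m)$.
\end{itemize}

Definitions are collected in \S2. In \S3 we state the theorems and
recall Calabi's example. Section 4 contains the elliptic theory we
need, and \S5 proves the formula in (ii). The theorems are proved
in~\S6.

Several proofs of existence are already available. The subject begins
with Tian and Yau \cite{TiYa} and Bando and Kobayashi \cite{BaKo}.
Joyce's argument is outlined in \cite{Joyc1} and completed in
\cite[Ch.~8]{Joyc2}. The result was extended to asymptotically conical
manifolds by van Coevering \cite{vanC}, Goto \cite{Goto}, and Conlon
and Hein \cite{CoHe}. Liu \cite{Liu} has recently treated singular
cones, by a much longer argument giving Gromov--Hausdorff asymptotics.

The shortest earlier route known to us is the one described in
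\cite[\S2]{CoHe}. It obtains the $C^0$ estimate from a global Sobolev
inequality and Moser iteration with weights, and uses the Fredholm
theory of the Laplacian on weighted spaces. In addition, \cite{Joyc1}
uses Hodge theory on ALE manifolds for the initial metric and the sign
of $A$, and Berger's classification and Reid's criterion for terminal
singularities for the holonomy. None of these is needed here, and we
quote no existence theorem for the Monge--Amp\`ere equation, not even
Yau's. Besides textbook linear elliptic theory, the analysis uses only
two local facts, which the earlier route also uses: the pointwise
Aubin--Yau inequality and the interior Evans--Krylov estimate. We do
not treat the more general prescribed Ricci curvature problem of
\cite[\S6]{Joyc1}, which the two theorems do not require.

A number of our ingredients are borrowed. The continuity method and the
second order estimate are those of Aubin \cite{Aubi} and Yau
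\cite{Yau}. Caffarelli and Li \cite{CaLi} used radial barriers to solve
the real Monge--Amp\`ere equation on $\R^n$ with prescribed
asymptotics, and this is the closest precedent we know for (i). Adding
a small logarithmic pole to keep an extremum off an analytic set is a
standard device. So is the use of a negative power of $r$ as a barrier
for the Laplacian, as in \cite[\S2.1]{Goto}. In (ii), the extension of
$\omega$ over the origin is an easy case of a theorem of Harvey
\cite{Harv}, which we prove by Lelong's monotonicity argument. The idea
of solving a $\ddc$-equation by solving its trace goes back to Lelong
\cite{Lelo} and Mok, Siu and Yau \cite{MSY}. The integration by parts
in Proposition \ref{ddcprop} is adapted from \cite[Th.~5.4]{Joyc1}.

\section{ALE K\"ahler metrics on crepant resolutions}

Throughout, $G\ne\{1\}$ is a finite subgroup of $\SU(m)$ whose action
on $\C^m\setminus\{0\}$ is free, so $m\ge2$. We fix a {\it crepant
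resolution} $\pi:X\to\C^m/G$. That is,
$\rd z_1\wedge\cdots\wedge\rd z_m$ pulls back to a holomorphic $m$-form
$\Omega$ on $X$ without zeros. (In \cite{Joyc1} the condition is written
$c_1(X)=0$. This is equivalent: the divisor of $\Omega$ is exceptional,
and an exceptional divisor of degree zero on every compact curve is
zero \cite[Lem.~3.39]{KoMo}.)

Put $E=\pi^{-1}(0)$. Then $\pi$ identifies $X\setminus E$ with
$(\C^m\setminus\{0\})/G$, and we regard tensors on $X\setminus E$ as
$G$-invariant tensors on $\C^m\setminus\{0\}$. The radius $r=|z|$ is a
continuous proper function on $X$, which vanishes on $E$ and is smooth
elsewhere. Set $\rho=\max(1,r)$.

We take $\ddc=i\partial\bar\partial$, and assign to a Hermitian metric
$(g_{j\bar k})$ the form
$\omega=i\sum g_{j\bar k}\,\rd z_j\wedge\rd\bar z_k$. The Euclidean
metric $(\delta_{jk})$ then has K\"ahler form $\omega_0=\ddc(r^2)$.
Other normalizations only multiply $A$ and $\chi$ below by a positive
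constant. Write $\Delta_\omega u=\tr_\omega\ddc u$ and
$\Delta_0=\Delta_{\omega_0}=\sum\partial_j\partial_{\bar j}$. The
fundamental solution of $\Delta_0$ is $-c_mr^{2-2m}$, where
$c_m=(m-2)!/\pi^m$.

\begin{dfn}
For a tensor $T$ we write $T=O_\infty(r^\beta)$ if
$|\nabla^kT|=O(r^{\beta-k})$ as $r\to\infty$ for every $k\ge0$, using
the Euclidean norm and connection. A K\"ahler form $\omega$ on $X$, or
its metric, is called {\it ALE} if $\omega-\omega_0=O_\infty(r^{-2m})$.
Its {\it K\"ahler class} is $[\omega]\in H^2(X,\R)$.
\end{dfn}

The form $\omega_0^m$ is a constant multiple of
$\Omega\wedge\bar\Omega$, so it extends to a {\it smooth positive
volume form} $\mu$ on $X$. The Ricci form of a K\"ahler form $\omega$
on $X$ is $-\ddc\log(\omega^m/\mu)$. If $\omega$ is ALE then
$\log(\omega^m/\mu)\to0$ at infinity. So by the maximum principle,
\begin{equation}
\text{an ALE K\"ahler form $\omega$ is Ricci-flat if and only if
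$\omega^m=\mu$.}
\label{rfeq}
\end{equation}

\section{Ricci-flat ALE metrics}

Here are the two results, both due to Joyce. Their proofs occupy \S6.

\begin{thm}
Every ALE K\"ahler form on $X$ is cohomologous to exactly one
Ricci-flat ALE K\"ahler form $\omega$. On $X\setminus E$ we have
\begin{equation}
\omega=\omega_0+A\,\ddc(r^{2-2m})+\ddc\chi,
\label{expeq}
\end{equation}
where $A<0$ is a constant and $\chi$ is a smooth function with
$\chi=O_\infty(r^{-2m})$.
\label{mainthm}
\end{thm}

In particular $\nabla^k\chi=O(r^{\gamma-k})$ on $\{r>1\}$ for all
$k\ge0$ and $\gamma\in(1-2m,2-2m)$, which is the assertion of
\cite[Th.~3.3]{Joyc1}. We claim no novelty for the slightly better
remainder; compare \cite[Prop.~2.5]{ALM}.

\begin{thm}
The holonomy group of any Ricci-flat ALE K\"ahler metric on $X$
is~$\SU(m)$.
\label{holthm}
\end{thm}

\subsection{An example}

The radial solutions found by Calabi \cite{Cala} will serve as
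barriers.

\begin{ex}
For $a\ge0$ and $r>0$ define
\[
\psi_a(r)=-\int_{r^2}^\infty\bigl((1+as^{-m})^{1/m}-1\bigr)\,\rd s.
\]
Then $r^2+\psi_a=f(r^2)$, where $f'(s)=(1+as^{-m})^{1/m}$. The
eigenvalues of $\ddc f(r^2)$ with respect to $\omega_0$ are $f'$, taken
$m-1$ times, and $(sf')'=(f')^{1-m}$. So $\omega_0+\ddc\psi_a$ is a
K\"ahler form on $X\setminus E$ with $(\omega_0+\ddc\psi_a)^m=\mu$.
Since $(1+x)^{1/m}\le1+x/m$, we have
\begin{equation}
-\frac{a}{m(m-1)}\,r^{2-2m}\le\psi_a\le0.
\label{psieq}
\end{equation}
For fixed $r$, the value $\psi_a(r)$ decreases continuously from $0$ to
$-\infty$ as $a$ runs from $0$ to~$\infty$.
\label{calex}
\end{ex}

\section{Elliptic estimates on ALE manifolds}

We use freely the maximum principle, the interior Schauder estimates,
and the solvability of the Dirichlet problem for the Laplacian on a
compact manifold with boundary; see \cite[Ch.~3 and 6]{GiTr}. We begin
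with the usual comparison principle.

\begin{lem}
Let $\omega'$ and $\omega=\omega'+\ddc u$ be K\"ahler forms on a
connected complex $m$-manifold, with $\omega^m\le(\omega')^m$. If $u$
attains its infimum then $u$ is constant.
\label{complem}
\end{lem}

\begin{proof}
We have
\begin{equation}
\ddc u\wedge\sum_{j=0}^{m-1}\omega^j\wedge(\omega')^{m-1-j}
=\omega^m-(\omega')^m.
\label{lineq}
\end{equation}
The left hand side is a linear elliptic operator applied to $u$, with
no term of order zero, so the strong maximum principle applies.
\end{proof}

These are the two local results that we quote. Write $B_s$ for the ball
of radius $s$ about $0$ in~$\C^m$.

\begin{thm}
{\rm(a)} Let $\hat\omega,\omega$ be K\"ahler forms with
$\omega^m=F\hat\omega^m$. Then
\[
\Delta_\omega\log\tr_{\hat\omega}\omega\ge-\Lambda\tr_\omega\hat\omega,
\]
where $\Lambda\ge0$ depends only on $m$ and on bounds for the curvature
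of $\hat\omega$ and for $|\Delta_{\hat\omega}\log F|$.

{\rm(b)} Let $v$ be smooth and plurisubharmonic on $B_1$, with
$\det(v_{j\bar k})=F>0$ and $|v|+\Delta_0v\le K$. Then for each
$k\ge2$, the norm $\|v\|_{C^k(B_{1/2})}$ is bounded in terms of $m,k,K$
and $\|\log F\|_{C^k(B_1)}$.
\label{localthm}
\end{thm}

Part (a) is the pointwise computation of Aubin and Yau
\cite[\S3.2]{Szek}. Its usual statement has a further term, a bounded
quantity divided by $\tr_{\hat\omega}\omega$, which we have absorbed
using $\tr_{\hat\omega}\omega\cdot\tr_\omega\hat\omega\ge m^2$. Part
(b) is the Evans--Krylov $C^{2,\alpha}$ estimate, in the form
\cite[Th.~1.1]{Wang}, followed by Schauder estimates for the
differentiated equation.

\begin{dfn}
For a function $u$ on $X$ and $x\in\C^m\setminus\{0\}$, define $u_x$ on
$B_1$ by $u_x(z)=u(x+\frac12|x|z)$. Fix $\alpha\in(0,1)$. The
{\it weighted H\"older space} $C^{k,\alpha}_\beta$ is the Banach space
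of functions on $X$ with finite norm
\[
\|u\|_{C^{k,\alpha}(\{r\le4\})}
+\sup_{|x|\ge2}|x|^{-\beta}\|u_x\|_{C^{k,\alpha}(B_1)}.
\]
Using a smaller ball in place of $B_1$ gives an equivalent norm.
\end{dfn}

The Schauder estimates for the functions $u_x$ show that
\begin{equation}
\text{if $u=O(r^\beta)$ and $\Delta_0u=O_\infty(r^{\beta-2})$, then
$u=O_\infty(r^\beta)$.}
\label{scheq}
\end{equation}
We need to invert the Laplacian for one weight only.

\begin{prop}
Let $\omega$ be a smooth K\"ahler form on $X$ which equals
$\omega_0+\ddc\phi$ outside a compact set, for some
$\phi\in C^{2,\alpha}_{-1}$. Then
$\Delta_\omega:C^{2,\alpha}_{-1}\to C^{0,\alpha}_{-3}$ is an
isomorphism. If $\omega=\omega_0$ and $f=0$ outside a compact set, then
$\Delta_\omega^{-1}f=O_\infty(r^{2-2m})$.
\label{linprop}
\end{prop}

\begin{proof}
Injectivity follows from the maximum principle. For surjectivity we
build a barrier. As $\Delta_0r^{-1}=-\frac14(2m-3)r^{-3}$, there is
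$R_0\ge1$ with $\Delta_\omega r^{-1}\le-\frac18r^{-3}$ for $r\ge R_0$.
Choose a smooth, concave, nondecreasing function $\sigma$ with
$\sigma(s)=s$ for $s\le1/(2R_0)$ and $\sigma$ constant for
$s\ge1/R_0$. Then $\sigma(1/r)$ is smooth and positive on $X$, and
$\Delta_\omega\sigma(1/r)\le0$. Solving a Dirichlet problem on
$\{r\le3R_0\}$ and cutting off gives a smooth, compactly supported $q$
with $\Delta_\omega q=-1$ on $\{r\le2R_0\}$. For large $K$ the function
$b=K\sigma(1/r)+q$ therefore satisfies
\[
0<b\le C\rho^{-1}\qquad\text{and}\qquad\Delta_\omega b\le-\rho^{-3}.
\]

Let $f\in C^{0,\alpha}_{-3}$, scaled so that $|f|\le\rho^{-3}$. Solve
$\Delta_\omega u_j=f$ on $\{r\le j\}$ with zero boundary values. Then
$|u_j|\le b$ by the maximum principle. By the Schauder estimates a
subsequence converges in $C^2$ on compact sets to a solution of
$\Delta_\omega u=f$ with $|u|\le b$. The Schauder estimates for the
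functions $u_x$ then give $u\in C^{2,\alpha}_{-1}$.

In the last case of the proposition, $\Delta_0u=0$ for large $r$ and
$u\to0$. Comparison with the harmonic functions $\pm Cr^{2-2m}$ gives
$u=O(r^{2-2m})$, and \eqref{scheq} applies.
\end{proof}

\section{K\"ahler forms and their potentials}

Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on
$(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$, and write
$\theta_s=\theta(r/s)$.

\begin{thm}
Let $\omega$ be an ALE K\"ahler form on $X$, and put
$\tau=\tr_{\omega_0}\omega-m$ on $\C^m\setminus\{0\}$. Then $\tau$ is
integrable near $0$, and
\begin{equation}
w(z)=-c_m\int_{\C^m}|z-y|^{2-2m}\,\tau(y)\,\rd y
\label{weq}
\end{equation}
is a smooth $G$-invariant function on $\C^m\setminus\{0\}$ with
$\omega=\omega_0+\ddc w$ and $w=O_\infty(r^{-1})$.
\label{potthm}
\end{thm}

\begin{proof}
We first show that $\omega$ defines a closed current on $\C^m$. Let
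\[
M(s)=\int_{\partial B_s}\rd^c(r^2)\wedge\omega_0^{m-2}\wedge\omega.
\]
Then $M(s)\ge0$, as $\omega$ is positive. Since $\rd r$ restricts to
zero on $\partial B_s$,
\[
s^{2-2m}M(s)=\int_{\partial B_s}\rd^c\log r^2\wedge
(\ddc\log r^2)^{m-2}\wedge\omega.
\]
This is nondecreasing in $s$ by Stokes' Theorem, because
$\ddc\log r^2\ge0$. So for $0<\epsilon<s\le1$ we have
\[
\int_{B_s\setminus B_\epsilon}\omega_0^{m-1}\wedge\omega
=M(s)-M(\epsilon)\le M(1)\,s^{2m-2}.
\]
The coefficients of a positive form are bounded by its trace. Hence
$\omega$ and $\tau$ are integrable near $0$, and
$\|\omega\|_{L^1(B_s)}=O(s^{2m-2})$. As $s\to0$ it follows that
$\theta_s\omega\to\omega$ in $L^1_{\rm loc}(\C^m)$, while
$\|\rd(\theta_s\omega)\|_{L^1}=O(s^{2m-3})\to0$. Thus $\rd\omega=0$ on
$\C^m$ in the sense of distributions.

Now $\tau$ is the sum of an integrable function of compact support and
a function bounded by $Cr^{-3}$. The convolution of $r^{-3}$ with
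$r^{2-2m}$ converges, since $2<3<2m$, and is homogeneous of degree
$-1$. So \eqref{weq} defines a locally integrable $G$-invariant
function with $\Delta_0w=\tau$ and $w=O(r^{-1})$ at infinity. It is
smooth away from $0$, and $w=O_\infty(r^{-1})$ by~\eqref{scheq}.

The $(1,1)$-current $\zeta=\omega-\omega_0-\ddc w$ on $\C^m$ is closed
and trace-free. Closedness says that
$\partial_l\zeta_{j\bar k}=\partial_j\zeta_{l\bar k}$ and
$\partial_{\bar l}\zeta_{j\bar k}=\partial_{\bar k}\zeta_{j\bar l}$,
and so
\[
\Delta_0\zeta_{j\bar k}
=\partial_j\partial_{\bar k}\sum_l\zeta_{l\bar l}=0.
\]
By Weyl's lemma the $\zeta_{j\bar k}$ are harmonic functions on $\C^m$.
They tend to zero at infinity, so $\zeta=0$.
\end{proof}

\begin{cor}
In Theorem \ref{potthm}, if $R$ is large then
$\hat\omega=\omega-\ddc(\theta_Rw)$ is a K\"ahler form on $X$,
cohomologous to $\omega$ and equal to $\omega_0$ on $\{r\ge R\}$.
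\label{flatcor}
\end{cor}

\begin{proof}
The function $\theta_Rw$ is smooth on $X$, and
$\sup_X|\ddc(\theta_Rw)|_\omega=O(R^{-3})$.
\end{proof}

The next result is used only for uniqueness.

\begin{prop}
If $\omega_1,\omega_2$ are cohomologous ALE K\"ahler forms, then
$\omega_2=\omega_1+\ddc u$ for a smooth function $u$ on $X$ tending to
zero at infinity.
\label{ddcprop}
\end{prop}

\begin{proof}
The function $\theta_Rw$ in Corollary \ref{flatcor} tends to zero at
infinity, so we may assume that $\omega_1=\omega_2=\omega_0$ outside a
compact set. Then $\eta=\omega_2-\omega_1$ has compact support.
Proposition \ref{linprop} gives a smooth $u=O_\infty(r^{2-2m})$ with
$\Delta_{\omega_1}u=\tr_{\omega_1}\eta$. The real $(1,1)$-form
$\zeta=\eta-\ddc u$ is exact and trace-free. Diagonalizing it at a
point shows that
$\zeta^2\wedge\omega_1^{m-2}=-c|\zeta|^2\omega_1^m$, with $c>0$
depending only on $m$. Thus
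\[
-c\int_X|\zeta|^2\omega_1^m
=\int_X\zeta\wedge\eta\wedge\omega_1^{m-2}
-\lim_{s\to\infty}\int_{\{r=s\}}\rd^cu\wedge\zeta\wedge\omega_1^{m-2}.
\]
The first term on the right vanishes, as $\zeta$ is exact and
$\eta\wedge\omega_1^{m-2}$ is closed with compact support. The boundary
integral is $O(s^{-2m})$. Hence $\zeta=0$.
\end{proof}

\section{The Monge--Amp\`ere equation on ALE manifolds}

Fix the class of an ALE K\"ahler form. By Corollary \ref{flatcor} it
contains a K\"ahler form $\hat\omega$ equal to $\omega_0$ on
$\{r\ge R\}$, for some $R\ge1$. For $t\in[0,1]$ consider the equation
\begin{equation}
(\hat\omega+\ddc\phi)^m=(1-t)\,\hat\omega^m+t\mu.
\label{maeq}
\end{equation}
Write the right hand side as $F_t\,\hat\omega^m$. Then $F_t=1$ on
$\{r\ge R\}$, and $\log F_t$ and all its derivatives are bounded
uniformly in $t$. By a {\it solution} of \eqref{maeq} we mean a smooth
$\phi\in C^{2,\alpha}_{-1}$ satisfying it, such that
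$\omega=\hat\omega+\ddc\phi$ is positive. Constants $C,C_k$ below are
independent of $t$ and $\phi$. The following estimate is the main step.

\begin{prop}
Every solution of \eqref{maeq} satisfies $|\phi|\le C\rho^{2-2m}$.
\label{c0prop}
\end{prop}

\begin{proof}
The arithmetic--geometric mean inequality gives
\[
\Delta_{\hat\omega}\phi\ge m(F_t^{1/m}-1)\ge-m(1-\theta_{2R}).
\]
By Proposition \ref{linprop} there is a function $u=O(r^{2-2m})$,
independent of $t$, with $\Delta_{\hat\omega}u=-m(1-\theta_{2R})$. As
$\phi-u$ is subharmonic and tends to zero, we have $\phi\le u$. This is
the upper bound.

For the lower bound, let $c$ be the minimum of $\phi$ on $\{r=R\}$,
attained at a point $p$. We compare $\phi$ with a radial function on
each side of this hypersurface.

On $\{0<r<R\}$, let
$\omega'=\hat\omega+\ddc(r^2+\epsilon\log r)$ with $\epsilon>0$. Then
$\omega'\ge\hat\omega+\omega_0$, so that
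\[
(\omega')^m\ge\hat\omega^m+\omega_0^m=\hat\omega^m+\mu\ge\omega^m.
\]
The function $\phi-r^2-\epsilon\log r$ tends to $+\infty$ along $E$. By
Lemma \ref{complem}, its minimum over $\{0<r\le R\}$ is attained where
$r=R$. Letting $\epsilon\to0$, and using continuity on $E$, we get
\begin{equation}
\phi\ge c+r^2-R^2\qquad\text{on $\{r\le R\}$.}
\label{ineq}
\end{equation}

Next choose $a\ge0$ with $\psi_a(R)=\min(c,0)$, where $\psi_a$ is as in
Example \ref{calex}. On $\{r>R\}$ the K\"ahler forms
$\omega_0+\ddc\phi$ and $\omega_0+\ddc\psi_a$ both have top power
$\mu$. Also $\phi-\psi_a$ is nonnegative where $r=R$, and tends to zero
at infinity. So Lemma \ref{complem} gives
\begin{equation}
\phi\ge\psi_a\qquad\text{on $\{r\ge R\}$.}
\label{outeq}
\end{equation}

If $a>0$, then equality holds at $p$ in both \eqref{ineq} and
\eqref{outeq}. Taking radial derivatives at $p$ yields
\[
2R\bigl((1+aR^{-2m})^{1/m}-1\bigr)=\psi_a'(R)
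\le\frac{\partial\phi}{\partial r}(p)\le2R.
\]
Hence $a\le2^mR^{2m}$ in every case. By \eqref{psieq} and
\eqref{outeq} we have $\phi\ge-2^mR^{2m}r^{2-2m}$ on $\{r\ge R\}$. In
particular $c\ge-2^mR^2$, and \eqref{ineq} gives $\phi\ge-(2^m+1)R^2$
on $\{r\le R\}$.
\end{proof}

The remaining estimates follow in the standard way.

\begin{prop}
Every solution of \eqref{maeq} satisfies
$C^{-1}\hat\omega\le\omega\le C\hat\omega$ and
$|\nabla^k\phi|\le C_k\rho^{2-2m-k}$ for all $k\ge0$, using the norm
and connection of~$\hat\omega$.
\label{ckprop}
\end{prop}

\begin{proof}
Take $\Lambda$ from Theorem \ref{localthm}(a), and set
$Q=\log\tr_{\hat\omega}\omega-(\Lambda+1)\phi$. As
$\Delta_\omega\phi=m-\tr_\omega\hat\omega$, we have
\[
\Delta_\omega Q\ge\tr_\omega\hat\omega-m(\Lambda+1).
\]
Since $Q\to\log m$ at infinity, either $Q\le\log m$ everywhere or $Q$
attains its maximum. At a maximum
$\tr_\omega\hat\omega\le m(\Lambda+1)$, and so
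$\tr_{\hat\omega}\omega\le mF_t(\tr_\omega\hat\omega)^{m-1}\le C$
there. As $|\phi|\le C$, in both cases $Q\le C$ on $X$, and hence
$\omega\le C\hat\omega$. The lower bound on $F_t$ now gives
$\omega\ge C^{-1}\hat\omega$.

To bound $\nabla^k\phi$ on the compact set $\{r\le2R\}$, apply Theorem
\ref{localthm}(b) in finitely many coordinate balls, taking $v$ to be
$\phi$ plus a fixed local potential for~$\hat\omega$.

For $|x|\ge2R$ apply it to $v=|z|^2+4|x|^{-2}\phi_x$ on $B_1$. Here
$\det(v_{j\bar k})=1$ and $|v|+\Delta_0v\le C$, so all derivatives of
$v$ are bounded on $B_{1/2}$, uniformly in $x$. By \eqref{lineq},
\[
\ddc\phi_x\wedge\sum_{j=0}^{m-1}(\ddc v)^j\wedge\omega_0^{m-1-j}=0.
\]
This is a uniformly elliptic linear equation for $\phi_x$, whose
coefficients are bounded in every $C^k(B_{1/2})$. The Schauder
estimates and Proposition \ref{c0prop} give
$\|\phi_x\|_{C^k(B_{1/4})}\le C_k|x|^{2-2m}$, which is the required
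bound at~$x$.
\end{proof}

\subsection{The proof of Theorem \ref{mainthm}}

{\it Existence.} Let $S$ be the set of $t\in[0,1]$ for which
\eqref{maeq} has a solution. It contains $0$, with $\phi=0$. It is
closed by Proposition \ref{ckprop} and the Arzel\`a--Ascoli Theorem,
since a locally smooth limit of solutions obeys the same bounds, and so
is again a solution.

To see that $S$ is open, note that
$\phi\mapsto(\hat\omega+\ddc\phi)^m/\hat\omega^m-1$ is a continuous
polynomial map $C^{2,\alpha}_{-1}\to C^{0,\alpha}_{-3}$. Its derivative
at a solution is $F_t\Delta_\omega$, which is an isomorphism by
Proposition \ref{linprop}. The Inverse Function Theorem therefore
solves \eqref{maeq} in $C^{2,\alpha}_{-1}$ for nearby $t$. The
resulting forms remain positive, and are smooth by elliptic regularity
\cite[Lem.~17.16]{GiTr}.

Hence $1\in S$. The corresponding form $\omega=\hat\omega+\ddc\phi$
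lies in the given class. It is ALE because $\phi=O_\infty(r^{2-2m})$,
and Ricci-flat by~\eqref{rfeq}.

\medskip\noindent
{\it Uniqueness.} Let $\omega_1,\omega_2$ be cohomologous Ricci-flat
ALE K\"ahler forms. Then $\omega_1^m=\omega_2^m$ by \eqref{rfeq}, and
$\omega_2=\omega_1+\ddc u$ with $u\to0$ at infinity by Proposition
\ref{ddcprop}. Lemma \ref{complem}, applied to $u$ and to $-u$, shows
that $u=0$.

\medskip\noindent
{\it The expansion.} Let $\omega$ be the Ricci-flat form, and take
$\tau$ and $w$ from Theorem \ref{potthm}. On $\C^m\setminus\{0\}$
write $(g_{j\bar k})=I+N$, so that $\tau=\tr N$ and $\det(I+N)=1$. The
arithmetic--geometric mean inequality gives $\tau\ge0$. Expanding the
determinant expresses $\tau$ as a polynomial in $N$ with no constant or
linear terms, so $\tau=O_\infty(r^{-4m})$. In particular $(1+r^2)\tau$
is integrable on $\C^m$. Define
\begin{equation}
A=-c_m\int_{\C^m}\tau(y)\,\rd y
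\qquad\text{and}\qquad\chi=w-Ar^{2-2m}.
\label{aeq}
\end{equation}
Then \eqref{expeq} holds, and
\[
\chi(z)=-c_m\int_{\C^m}\bigl(|z-y|^{2-2m}-|z|^{2-2m}\bigr)
\tau(y)\,\rd y.
\]

Let $|z|$ be large. On the region $|y|>\frac12|z|$ we have
$\tau(y)\le C|y|^{-4m}$, so by scaling this region contributes
$O(|z|^{2-4m})$. On the ball $|y|\le\frac12|z|$ the bracket is a linear
function of $y$ plus $O(|y|^2|z|^{-2m})$. The linear part contributes
nothing, because the integral of $y\,\tau(y)$ over the ball is a vector
fixed by $G$, and hence zero. Thus $\chi=O(r^{-2m})$. As
$\Delta_0\chi=\tau$ away from $0$, \eqref{scheq} gives
$\chi=O_\infty(r^{-2m})$.

\medskip\noindent
{\it The sign of $A$.} Since $\tau\ge0$, equation \eqref{aeq} shows
that $A<0$ unless $\tau\equiv0$. Suppose that $\tau\equiv0$. Then
$w=0$, so the metric is Euclidean on the dense set $X\setminus E$. The
diameter of $\{r<s\}$ then tends to zero with $s$, so $E$ is a point.
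The ball of radius $s$ about this point is $\{r<s\}$, and has $1/|G|$
times the volume of a Euclidean ball of radius $s$. For a smooth metric
this ratio tends to $1$ as $s\to0$, contradicting $G\ne\{1\}$.
Therefore $A<0$.\qed

\subsection{The proof of Theorem \ref{holthm}}

Let $g$ be a Ricci-flat ALE K\"ahler metric on $X$. By \eqref{rfeq} the
holomorphic volume form $\Omega$ has constant length. It is therefore
parallel, and $\Hol(g)\subseteq\SU(m)$. As $\SU(m)$ is connected, it is
enough to show that $\dim\Hol(g)\ge m^2-1$.

The holonomy algebra at a point contains all the curvature
endomorphisms at that point \cite{AmSi}. So it suffices to find one
point where the linear map
$H\mapsto\bigl(\sum_{k,l}R_{i\bar jk\bar l}H_{lk}\bigr)_{i,j}$ on
complex $m\times m$ matrices has rank at least $m^2-1$. By
\eqref{expeq},
\begin{align*}
R_{i\bar jk\bar l}
&=-\partial_k\partial_{\bar l}g_{i\bar j}
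+\sum_{p,q}g^{p\bar q}\,\partial_kg_{i\bar q}\,
\partial_{\bar l}g_{p\bar j}\\
&=-A\,\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}(r^{2-2m})
+O(r^{-2m-4}).
\end{align*}
Let $e=(1,0,\ldots,0)$. As $\lambda\to\infty$, the curvature map at
$\lambda e$, multiplied by $\lambda^{2m+2}$, converges to $-AL$, where
\[
L(H)_{ij}=\sum_{k,l}\partial_i\partial_{\bar j}\partial_k
\partial_{\bar l}(r^{2-2m})\big|_e\,H_{lk}.
\]

The second, third and fourth derivatives of $s^{1-m}$ at $s=1$ are
$m(m-1)$ times $1$, $-(m+1)$ and $(m+1)(m+2)$ respectively. Put
$P={\rm diag}(1,0,\ldots,0)$. For trace-free $H$, the chain rule with
$s=r^2$ gives
\[
\frac{L(H)}{m(m-1)}=H-(m+1)\bigl(PH+HP+H_{11}I\bigr)
+(m+1)(m+2)H_{11}P.
\]
The right hand side equals
\begin{itemize}
\item $H$, if the first row and column of $H$ vanish;
\item $-mH$, if the only nonzero entries of $H$ are $H_{1j}$ and
$H_{j1}$ with $j>1$;
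\item $m^2H$, if $H=mP-I$.
\end{itemize}
Matrices of these three kinds span the trace-free matrices, so $L$ has
rank at least $m^2-1$. Since $A\ne0$ and rank is lower semicontinuous,
the same is true of the curvature map at $\lambda e$ for large
$\lambda$. Hence $\Hol(g)=\SU(m)$.\qed

\end{document}
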